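\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dz}[1]{\langle #1\rangle}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Leb}{\operatorname{Leb}}

\begin{document}

\title[Singular vectors on self-similar sets]{Singular vectors on self-similar sets of dimension greater than one}
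\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset\R^n$ be a self-similar set with finite rotation group which lies in no hyperplane. We prove that if $\dim K>1$, then the totally irrational singular vectors in $K$ form a set of Hausdorff dimension at least $\dim K-\frac n{n+1}$. If $\dim K>2$, then $K$ contains totally irrational linear forms which are uniformly approximable at any prescribed rate, and these form a set of dimension at least $\dim K-2$. No rationality or separation is assumed, and both bounds are attained for almost every translate of $K$. For the square of the middle-third Cantor set the first bound is $0.595\ldots$; the best previous bound was $0.140\ldots$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Singular vectors and uniform approximation}
Let $n\ge2$. We write $|\cdot|$ for the Euclidean norm, $\dz{x}$ for the distance from $x\in\R$ to $\Z$, and $\dim$ for Hausdorff dimension. A vector $\xi\in\R^n$ is {\sl singular} if, for each $c>0$ and all large $t$, some $q\in\Z^n$ satisfies
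$$\dz{q\cdot\xi}\le ct^{-n},\qquad 0<|q|\le t.$$
Points of rational affine hyperplanes are singular for trivial reasons. The remaining points of $\R^n$ are called {\sl totally irrational}. We denote by $\Sing$ the set of singular vectors, and by $\Sing^*$ the set of totally irrational ones.

To measure how singular a vector is, take a function $\Phi:\Z^n\smallsetminus\{0\}\to(0,\infty)$ which is {\sl proper}, meaning that its sublevel sets are finite, and put
$$\psi_{\Phi,\xi}(t)=\min\{\dz{q\cdot\xi}: q\ne0,\ \Phi(q)\le t\}.$$
For $\Phi=|\cdot|$, the supremum of the $\gamma$ such that $\psi_{\Phi,\xi}(t)\le t^{-\gamma}$ for all large $t$ is the {\sl uniform dual exponent} $\hat\omega^*(\xi)$. The {\sl uniform simultaneous exponent} $\hat\omega(\xi)$ is defined in the same way from the function $\min_{1\le q\le t}\max_i\dz{q\xi_i}$.

\subsection{Theorems of Khintchine and Cheung--Chevallier}
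Two basic facts describe $\Sing^*$. The first is due to Khintchine \cite{Khi} for $n=2$ and to Jarn\'{\i}k \cite{Ja} in general. The second is due to Cheung \cite{Ch} for $n=2$ and to Cheung and Chevallier \cite{CC} in general; see also \cite{DFSU}.

\begin{known}\label{A}
For every non-increasing $\varphi:(0,\infty)\to(0,\infty)$ there are totally irrational $\xi\in\R^n$ with $\psi_{|\cdot|,\xi}(t)\le\varphi(t)$ for all large $t$.
\end{known}

\begin{known}\label{B}
$\dim\Sing=\dim\Sing^*=n-\frac n{n+1}$.
\end{known}

Our purpose is to transfer Theorem \ref{A} and the lower bound in Theorem \ref{B} to fractals.

\subsection{Approximation on fractals}
The set $\Sing$ is null for a large class of fractal measures \cite{KW}, so even the existence of singular vectors on a fractal requires a construction. Kleinbock, Moshchevitin and Weiss \cite{KMW} axiomatized Khintchine's argument and obtained the following.

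\begin{known}\label{C}
Let $S\subset\R^n$ be either a connected real analytic manifold of dimension at least $2$ lying in no rational hyperplane, or a product of $n$ perfect subsets of $\R$, in two of which the rationals are dense. Then for every proper $\Phi$ and every non-increasing $\varphi>0$, uncountably many totally irrational $\xi\in S$ satisfy $\psi_{\Phi,\xi}(t)\le\varphi(t)$ for all large $t$.
\end{known}

Let $\mathbf C$ be the middle-third Cantor set. Bugeaud, Cheung and Chevallier \cite[Problem 6]{BCC} asked for the dimension of the set of singular vectors in $\mathbf C^2$. Khalil \cite{Kha} proved upper bounds for self-similar sets, which give $\frac{4\log2}{3\log3}=0.841\ldots$ in this case. Lower bounds are of interest for $\Sing^*$, since $\Sing$ contains all of $\{0\}\times\mathbf C$. Schleischitz \cite{Sch} showed that $\dim(\Sing^*\cap\mathbf C^2)>0.1255$. Recently Kim and Park \cite{KP} proved that
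\begin{equation}\label{kp}
\dim(\Sing^*\cap K)\ge\Big(\frac{n-1}{n+1}\Big)^2\dim K
\end{equation}
when $K$ is defined by an integer base and an affinely spanning set of integer digits, under the open set condition. For $\mathbf C^2$ this gives $0.140\ldots$.

All of these constructions on fractals use the rational points of the set or of its factors. They say nothing about an arbitrary translate of $\mathbf C^2$, which may have no point with a rational coordinate.

\subsection{The main results}
A nonempty compact set $K\subset\R^n$ is {\sl self-similar} if $K=\bigcup_i f_i(K)$ for finitely many maps $f_i(x)=r_iO_ix+v_i$, where $0<r_i<1$ and $O_i$ is orthogonal. We call $K$ {\sl admissible} if the $O_i$ generate a finite group and $K$ lies in no affine hyperplane. The ratios $r_i$ and translations $v_i$ are arbitrary, and the pieces $f_i(K)$ may overlap.

\begin{theorem}\label{main1}
Let $K\subset\R^n$ be admissible, with $\dim K>1$. Then
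$$\dim(\Sing^*\cap K)\ge\dim K-\frac n{n+1}.$$
\end{theorem}

\begin{theorem}\label{main2}
Let $K\subset\R^n$ be admissible, with $\dim K>2$. Let $\Phi$ be proper and let $\varphi>0$ be non-increasing. Then the totally irrational $\xi\in K$ such that $\psi_{\Phi,\xi}(t)\le\varphi(t)$ for all large $t$ form a set of dimension at least $\dim K-2$.
\end{theorem}

Taking $\varphi(t)=e^{-t}$ and using transference \cite[Ch.\ V, \S2]{Ca}, we get

\begin{corollary}
If $K$ is admissible and $\dim K>2$, then the totally irrational $\xi\in K$ with $\hat\omega^*(\xi)=\infty$ and $\hat\omega(\xi)\ge\frac1{n-1}$ form a set of dimension at least $\dim K-2$.
\end{corollary}

\subsection{Applications to classical fractals}
Theorem \ref{main1} applies to the Koch curve and to the Sierpi\'nski triangle and carpet, in any position. Theorem \ref{main2} applies to every nondegenerate affine image of the Menger sponge. For the set considered in \cite{BCC} we obtain

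\begin{corollary}
If $K$ is $\mathbf C^2$, or its image under any invertible affine map, then
$$\dim(\Sing^*\cap K)\ge\frac{2\log2}{\log3}-\frac23=0.595\ldots.$$
\end{corollary}

\subsection{Optimality}
Neither bound can be increased in this generality.

\begin{proposition}\label{opt}
Let $K\subset\R^n$ be self-similar. For almost every $v\in\R^n$,
\begin{itemize}
\item[\rm (i)] $\Sing\cap(K+v)$ has dimension at most $\dim K-\frac n{n+1}$;
\item[\rm (ii)] the set of totally irrational $\xi\in K+v$ with $\hat\omega^*(\xi)=\infty$ has dimension at most $\dim K-2$.
\end{itemize}
In both cases the set is empty if the bound is negative.
\end{proposition}

Thus for admissible $K$ with $\dim K>1$, the inequality
$$\dim\big(\Sing^*\cap(K+v)\big)\ge\dim K-\frac n{n+1}$$
holds for every $v$, with equality for almost every $v$. The threshold $2$ in Theorem \ref{main2} cannot be lowered, and the threshold $1$ in Theorem \ref{main1} is the least one valid for all $n$.

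We do not settle the range $\frac n{n+1}\le\dim K\le1$, the case of infinite rotation groups, or the exact dimension for $\mathbf C^2$ itself. Special positions can carry more singular vectors: the bound \eqref{kp} exceeds ours when $\dim K<\frac{n+1}4$.

\subsection{The method}
Khintchine's construction needs a supply of rational subspaces passing extremely close to $K$. We obtain it from geometry. Theorem \ref{slices} gives, for each positive integer $k<\dim K$, an {\sl open} set of affine subspaces of codimension $k$, all of which meet $K$ in nearly the expected dimension. Its conclusion is a recurrence property of the kind introduced by Moreira and Yoccoz \cite{MY}. They, and Takahashi \cite{Ta} for planar self-similar sets, create that property by perturbing the fractal. Here $K$ is fixed, and we deduce it from a classification of certain infinite invariant measures (\S\ref{back}).

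Theorem \ref{main2} then follows along the lines of \cite{KMW}. For Theorem \ref{main1} only hyperplanes are available, and the intersection of two of them need not meet $K$. We pass from one hyperplane to the next by combining a theorem of Simmons and Weiss \cite{SW} with the equidistribution modulo $1$ of dilated projective images of $K$.

\section{Self-similar sets}\label{prelim}

We begin with a standard reduction; compare \cite{PS}.

\begin{lemma}\label{sub}
Let $K_0$ be admissible and let $\eps>0$. There are $r\in(0,1)$, a finite set $B$ affinely spanning $\R^n$, and a nonempty compact set $K\subset K_0$, such that $K$ is the disjoint union of the sets $rK+b$, $b\in B$, and $\dim K>\dim K_0-\eps$.
\end{lemma}

\begin{proof}
Since the rotation group is finite, any composition of the $f_i$ can be turned into a homothety with positive ratio by appending a bounded number of factors. Choose such homotheties $h_0,\dots,h_n$ sending $K_0$ into small disjoint neighborhoods of $n+1$ affinely independent points. After replacing each $h_i$ by its composition on the right with all the others, we may assume that their ratios agree.

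For small $\delta$, the set $K_0$ contains at least $\delta^{-\dim K_0+\eps/2}$ points which are $\delta$ apart. Hence there are as many homothetic compositions $f$, with ratios $\asymp\delta$, for which the sets $f(K_0)$ are disjoint. Their ratios take $(\log1/\delta)^{O(1)}$ values. Keep the $f$ with the most frequent ratio, and let $K$ be the attractor of the maps $h_i\circ f$.
\end{proof}

It suffices to prove Theorems \ref{main1} and \ref{main2} for such sets. Until \S\ref{optproof} we fix $K,r,B$ as in the lemma, and put $D=\dim K$, so that $\#B=r^{-D}$. For a word $w=b_1\cdots b_t\in B^t$ write
$$|w|=t,\qquad x_w=\sum_{i=1}^tr^{i-1}b_i,\qquad f_w(x)=x_w+r^tx,\qquad K_w=f_w(K).$$
Let $\mu$ be the probability measure on $K$ with $\mu(K_w)=r^{D|w|}$. We will use two simple facts.

\begin{itemize}
\item[(F1)] We have $|x_w|\le R:=\max_{b\in B}|b|/(1-r)$, and the points $x_w$, $w\in B^t$, are $\gg r^t$ apart. So $O_c(r^{-et})$ of them lie within $cr^t$ of any given $e$-dimensional affine subspace.
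\item[(F2)] There are $l_0\in\N$ and $\beta_0>0$ such that every hyperplane is at distance at least $\beta_0$ from some $K_u$, $u\in B^{l_0}$. (Consider small cylinders at the vertices of a simplex.) By iteration, hyperplanes are $\mu$-null.
\end{itemize}

\begin{lemma}\label{pisot}
The set $\mathcal P$ of $\eta\in\R^n$ such that $\dz{r^{-l}\eta\cdot(b-b')}\to0$ as $l\to\infty$, for all $b,b'\in B$, is countable.
\end{lemma}

\begin{proof}
Suppose $\dz{r^{-l}s}\to0$, and let $a_l$ be the integer nearest to $r^{-l}s$. Then $a_{l+1}-a_l/r\to0$, so from some point on $a_l$ determines $a_{l+1}$. Thus $s=\lim r^la_l$ belongs to a countable set. The vectors $b-b'$ span $\R^n$, and the lemma follows.
\end{proof}

Let $\pi:\R^n\to\R^k$ be linear. For $z\in\R^k$ and a word $w$ put
$$z^w=r^{-|w|}(z-\pi x_w).$$
Then $(z^w)^v=z^{wv}$, and $f_w^{-1}$ maps $\{\pi x=z\}$ onto $\{\pi x=z^w\}$. A {\sl window} for $\pi$ is an open ball $\Omega\subset\R^k$ centered at $0$, of integer radius $\varrho>1+R|\pi|$. Since $z=\pi x_w+r^{|w|}z^w$,
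\begin{equation}\label{window}
z^w\in\Omega\quad\text{or}\quad|z^w|\le r^{-|w|}\qquad\Longrightarrow\qquad z\in\Omega.
\end{equation}
Define
$$N_t(z)=\#\{w\in B^t:z^w\in\Omega\},\qquad N_t^*=\max_zN_t(z).$$
By \eqref{window}, $N^*_{s+t}\le N_s^*N_t^*$, so the limit
$$\kappa(\pi)=\lim_{t\to\infty}\frac{\log N_t^*}{t\log(1/r)}$$
exists. It does not depend on the window, because translating $\Omega$ has the same effect as translating $z$. Moreover, for every linear surjection $p:\R^k\to\R^j$,
\begin{equation}\label{kappa}
\kappa(\pi)\ge D-k,\qquad\kappa(p\pi)\le\kappa(\pi)+k-j.
\end{equation}
The first inequality comes from integrating $N_t$ over $\Omega$. For the second, cover a bounded part of the $p$-preimage of a ball of radius $r^t$ by $O(r^{-(k-j)t})$ balls of that radius.

\section{Backward orbits of measures}\label{back}

For a Radon measure $\nu$ on $\R^k$, let $\LL\nu$ be the sum over $b\in B$ of the images of $\nu$ under $z\mapsto z^b$. The operator $\LL$ is continuous in the vague topology, and
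$$\LL^t\delta_z(\Omega)=N_t(z),\qquad\LL\Leb=r^{-(D-k)}\Leb.$$
A {\sl backward orbit} for $\pi$ is a sequence $(\nu_l)_{l\ge0}$ of nonzero Radon measures with $\LL\nu_{l+1}=\nu_l$. We say that it has {\sl rate} $\gamma$ if $\nu_l(\Omega)=O(r^{\gamma l})$. By \eqref{window},
\begin{equation}\label{growth}
\nu_l\{|z|\le r^{-i}\}\le r^{-Di}\,\nu_{l+i}(\Omega)\qquad(i\ge0),
\end{equation}
so in that case $\nu_l(E)=O(r^{\gamma l})$ for every bounded set $E$.

\begin{theorem}\label{liouville}
Let $1\le k<D$. There is $\eps_0>0$ such that, for almost every linear map $\pi:\R^n\to\R^k$, every backward orbit of rate $\kappa(\pi)-\eps_0$ consists of multiples of Lebesgue measure.
\end{theorem}

\subsection{Invariant measures}
Let $Y=\R^k\times B^{\N}$. For $y=(z,\omega)\in Y$, with $\omega=(\omega_1,\omega_2,\dots)$, put
$$w_l(y)=\omega_l\cdots\omega_1,\qquad z_l(y)=\pi x_{w_l(y)}+r^lz,$$
so that $z=z_l^{w_l}$. The map $y\mapsto(z_l,w_l,(\omega_i)_{i>l})$ identifies $Y$ with $\R^k\times B^l\times B^\N$. The permutations of the middle factor form a finite group $G_l$ of homeomorphisms of $Y$. These groups increase with $l$ and commute with translations of $z$. The words {\sl invariant} and {\sl ergodic} will refer to their union.

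A backward orbit determines an invariant Radon measure $M$ on $Y$, by the requirement that
\begin{equation}\label{law}
(z_l,w_l)_*M=\nu_l\otimes(\text{counting measure})\quad\text{for all }l.
\end{equation}
Indeed, the consistency condition is exactly $\LL\nu_{l+1}=\nu_l$. Conversely, each nonzero invariant Radon measure arises in this way, so we may speak of its rate.

Let $S_lF(y)$ be the sum of $F$ over the $G_l$-orbit of $y$. If $M$ is ergodic and $F,F'\in L^1(M)$, with $F'\ge0$ and $\int F'dM>0$, then
\begin{equation}\label{ratio}
\frac{S_lF}{S_lF'}\longrightarrow\frac{\int F\,dM}{\int F'\,dM}\qquad M\text{-almost everywhere}.
\end{equation}
To see this, take $\rho>0$ with $\int\rho\,dM=1$. Then $S_lF/S_l\rho$ is the conditional expectation of $F/\rho$ on the $G_l$-invariant sets, for the measure $\rho M$, and the reverse martingale theorem applies.

We say that $M$ is {\sl carried by a graph} if there is a $\sigma$-compact set of full measure on which $\omega$ determines $z$. The main step is to show that this is rare.

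\begin{proposition}\label{graph}
Let $j,d\ge1$ be integers with $h:=D-j-d+1>0$. For $\eps>0$, let $\mathcal E$ be the set of linear maps $\sigma:\R^n\to\R^j$ which admit an ergodic invariant Radon measure of rate $\kappa(\sigma)-\eps$ carried by a graph. If $\eps$ is small enough, then $\dim\mathcal E<j(n-d+1)$.
\end{proposition}

The proof is a covering argument of Erd\H os--Kahane type (see \cite{PSS}): a typical word determines many digits of $\sigma$. Step 1 uses exponential separation, as in \cite{Ho}, and makes the final inequality strict.

\begin{proof}
Logarithms are to base $1/r$. Fix $A>d+(d+1)D$ and put $a=h/(2A)$. Choose $\eps$ so small that, with $\vartheta=13\eps/h$,
$$2\eps<a,\qquad\eps+jd\vartheta<a/2.$$
Given $\sigma\in\mathcal E$, write $\kappa=\kappa(\sigma)$, so that $\kappa\ge D-j=d-1+h$. Let $M$ be a measure as in the statement, and choose a window $\Omega$ with $\nu_0(\Omega)>0$. Let $\PP$ be the normalized restriction of $M$ to $\Omega\times B^\N$.

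\smallskip
{\it Step 1: single words have small probability.} Let $C_0r^{-(d-1)t}$ be the bound in (F1) for $c=1$ and $e=d-1$. Call $\sigma$ {\sl tame} if, for all large $t$, each ball of radius $r^{At}$ contains $\sigma x_u$ for at most $C_0r^{-(d-1)t}$ words $u\in B^t$.

If this fails for some $t$, we can choose words $u_0,\dots,u_d$ with all $\sigma x_{u_i}$ in one such ball, and with each $x_{u_i}$ at distance at least $r^t$ from the affine span of its predecessors. Then $\sigma$ has norm $O(r^{(A-d)t})$ on the span of the vectors $x_{u_i}-x_{u_0}$. So $\sigma$ is within $O(r^{(A-d)t})$ of one of at most $r^{-(d+1)Dt}$ linear subspaces of dimension $j(n-d)$. Hence the maps which are not tame form a set of dimension at most
$$j(n-d)+\frac{(d+1)D}{A-d}<j(n-d+1),$$
and we may discard them.

Let $\sigma\in\mathcal E$ be tame, let $w\in B^L$ with $L$ large, and put $t=\lfloor L/A\rfloor$. Since $\nu_L=\LL^t\nu_{L+t}$ and $\varrho r^{L+t}\le r^{At}$,
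$$\nu_L(\sigma x_w+r^L\Omega)\le C_0r^{-(d-1)t}\,\nu_{L+t}(\Omega)\ll r^{(D-j-\eps)L+(h-\eps)t}.$$
By \eqref{law} and the choice of $\eps$, for all large $L$,
\begin{equation}\label{atom}
\PP(w_L=w)\le r^{(D-j+a)L}\qquad(w\in B^L).
\end{equation}

\smallskip
{\it Step 2: rigid pairs.} Fix the following data, for which there are countably many choices: a ball $\Omega$ of integer radius $\varrho$ centered at $0$, integers $m,L_0\ge1$, and a function $\phi:B^{L_0}\to\Q^j$. For a longer word $v$, let $\phi(v)$ be the value of $\phi$ on its last $L_0$ letters. Put $\delta=r^{(d+1)m}$, and let $\Omega^+$ be the open ball of radius $3\varrho+4R$ centered at $0$. We consider only the bounded set of $\sigma$ for which $\Omega$ is a window.

For $l\ge\max(m,L_0)$, call a pair $(\sigma,z)$ {\sl $l$-rigid} if the set $S=\{v\in B^l:z^v\in\Omega\}$ is nonempty and
\begin{itemize}
\item[(R1)] at most $\#S/8$ words $v\in B^l$ satisfy both $z^v\in\Omega^+$ and $|z^v-\phi(v)|\ge\delta$;
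\item[(R2)] for every affine subspace $E$ of dimension $d-1$, at most half of the words $v\in S$ satisfy $\dist(x_v,E)<r^m$.
\end{itemize}
For $w\in B^l$, let $Z(w)$ be the set of $\sigma$ for which there is an $l$-rigid pair $(\sigma,z)$ with $z^w\in\Omega$. For shorter words put $Z(w)=\varnothing$.

We claim that {\it the part of $Z(w)$ in any ball of radius $r^l$ can be covered by $Cr^{-j(n-d)m}$ balls of radius $r^{l+m}$}, where $C$ is independent of $w$ and of the data.

Among the rigid pairs arising from this part of $Z(w)$, choose $(\sigma,z)$ with $\#S$ maximal. Let $(\sigma',z')$ be any other, and put
$$F(x)=(z-\sigma x)-(z'-\sigma'x).$$
Then $|F(x_w)|\le2\varrho r^l$ and $|\sigma-\sigma'|\le2r^l$, so $|F(x_v)|\le(2\varrho+4R)r^l$ for all $v\in B^l$. Therefore $r^{-l}(z'-\sigma'x_v)\in\Omega^+$ for all $v\in S$. By (R1) for both pairs and the maximality of $\#S$,
\begin{equation}\label{small}
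|F(x_v)|\le2\delta r^l
\end{equation}
for at least three quarters of the words $v\in S$.

Choose $v_0,\dots,v_d\in S$ independently and uniformly. By (R2), with probability at least $4^{-d-1}$ they all satisfy \eqref{small}, and each $x_{v_i}$ is at distance at least $r^m$ from the affine span of its predecessors. In that case $\sigma-\sigma'$ has norm $O(\delta r^{l-dm})=O(r^{l+m})$ on the $d$-dimensional span of the $x_{v_i}-x_{v_0}$. So, given an $r^{l+m}$-separated set of maps $\sigma'$, a single tuple serves for a proportion at least $4^{-d-1}$ of them. These lie within $O(r^{l+m})$ of one affine subspace of dimension $j(n-d)$, and in a ball of radius $r^l$. Their number is therefore $O(r^{-j(n-d)m})$, which proves the claim.

We enlarge $C$ so that any ball of radius $r^l$ is covered by $Cr^{-jnm}$ balls of radius $r^{l+m}$.

\smallskip
{\it Step 3: most scales are rigid.} Let $\sigma\in\mathcal E$, with $M,\Omega,\PP$ as above. Take $m$ large; in particular, assume $\log N_m^*\le(\kappa+\eps)m$ and $\log(2C)\le\eps m$. Choose a compact subset of the graph which contains all of $\Omega^+\times B^\N$ except for a set of $M$-measure less than $\nu_0(\Omega)/9$. On this compact set $z$ is a uniformly continuous function of $\omega$. Hence there are $L_0$ and $\phi$ such that $|z-\phi(w_{L_0})|<\delta$ on it. By \eqref{ratio}, almost surely $(\sigma,z_l)$ satisfies (R1) for all large $l$.

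Let $L$ be a multiple of $m$. By \eqref{law}, under $\PP$ and conditionally on $z_L$, the word $w_L$ is uniform on a set of size $N_L(z_L)$. Jensen's inequality bounds its conditional entropy from below:
\begin{equation}\label{entropy}
\EE\log N_L(z_L)\ge-\log\EE\frac1{N_L(z_L)}\ge-\log\frac{\nu_L(\Omega)}{\nu_0(\Omega)}\ge(\kappa-\eps)L-O(1).
\end{equation}
By the chain rule, the left side equals $\sum\EE\mathsf H_l$, summed over $l=m,2m,\dots,L$. Here $\mathsf H_l$ is the entropy of the first $m$ letters of a word chosen uniformly from $\{v\in B^l:z_l^v\in\Omega\}$.

By \eqref{window}, these $m$ letters take at most $N_m^*$ values, so $\mathsf H_l\le(\kappa+\eps)m$. If (R2) fails for $(\sigma,z_l)$, then by (F1) they lie, with probability at least $1/2$, in a set of size $O(r^{-(d-1)m})$. In that case, for large $m$,
$$\mathsf H_l\le\tfrac12(d-1)m+\tfrac12(\kappa+\eps)m+O(1)\le(\kappa+2\eps-h/2)m.$$
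Comparing with \eqref{entropy}, the expected proportion of the scales $l$ at which (R2) fails is at most $6\eps/h+o(1)$. For (R1) it is $o(1)$. By Markov's inequality, for all large $L\in m\N$, with probability at least $1/2$ the pair $(\sigma,z_l)$ is $l$-rigid for all but at most $\vartheta L/m$ of these scales. At such scales $\sigma\in Z(w_l)$.

\smallskip
{\it Step 4: counting.} Fix data with $\log(2C)\le\eps m$. For $w\in B^L$, let $Z^*(w)$ be the set of $\sigma$ which belong to $Z(v)$ for all but at most $\vartheta L/m$ of the suffixes $v$ of $w$ of lengths $m,2m,\dots,L$. There are at most $2^{L/m}$ choices for the set of exceptional lengths. Applying Step 2 at each of the other lengths, we cover $Z^*(w)$ by
$$O\big(r^{-(j(n-d)+\eps+jd\vartheta)L}\big)=O\big(r^{-(j(n-d)+a/2)L}\big)$$
balls of radius $r^L$.

Let $\mathcal E_L$ be the set of $\sigma$ which lie in $Z^*(w)$ for at least $\frac12r^{-(D-j+a)L}$ of the $r^{-DL}$ words $w\in B^L$. By double counting, a $3r^L$-separated subset of $\mathcal E_L$ has $O(r^{-(j(n-d+1)-a/2)L})$ elements. By Step 3 and \eqref{atom}, every tame $\sigma\in\mathcal E$ belongs, for some choice of data, to $\mathcal E_L$ for all large $L\in m\N$. So these maps form a set of dimension at most $j(n-d+1)-a/2$.
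\end{proof}

\subsection{Proof of Theorem \ref{liouville}}
We use the group of translations preserving an ergodic measure, an idea from the cocycle reduction theory of \cite{ANSS,Sa}.

For $1\le j\le k$, apply Proposition \ref{graph} with $d=k-j+1$, so that $h=D-k$. Use one small value $\eps=2\eps_0$ for all $j$, and call the resulting sets $\mathcal E_j$. A subspace of $\R^k$ of codimension $j$ is the kernel of a map $p:\R^k\to\R^j$ which, after a permutation of coordinates, has the form $(I\ E)$, with $E$ a $j\times(k-j)$ matrix. Almost every $\pi$ has the following two properties:
\begin{itemize}
\item[(a)] $\pi^{\mathsf T}\xi\notin\mathcal P$ for all nonzero $\xi\in\R^k$;
\item[(b)] $p\pi\notin\mathcal E_j$ for all $j$ and all such $p$.
\end{itemize}
For (a), use Lemma \ref{pisot} and $k<n$. For (b), note that $\pi$ is a polynomial function of $p\pi$, of $E$, and of $k-j$ of its own rows. So the maps violating (b) form a set of dimension less than
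$$j(n-k+j)+j(k-j)+(k-j)n=kn.$$

Fix such a $\pi$, and let $M$ have rate $\gamma=\kappa(\pi)-\eps_0$. It is enough to show that $M$ is invariant under all translations of $z$. Decompose $M$ into ergodic invariant Radon measures \cite{GS}. The quantity $\sum_{l\ge1}l^{-2}r^{-\gamma l}\nu_l(\Omega)$ is finite and linear in $M$, so it is finite for almost every component. We may therefore assume that $M$ is ergodic, of rate $\kappa(\pi)-2\eps_0$.

Let $H\subset\R^k$ be the closed group of translations which multiply $M$ by a constant. By \eqref{growth}, the $\nu_0$-measure of a ball about $0$ grows at most polynomially in its radius. Hence the constant is always $1$.

Call a point {\sl generic} if \eqref{ratio} holds there for all continuous compactly supported $F,F'$. By separability, almost every point is generic. If $(z,\omega)$ and $(z+v,\omega)$ are both generic, their $G_l$-orbits differ by the translation $v$, and so $v\in H$. Thus {\it on the generic points, $\omega$ determines $z$ modulo $H$}. Let $V$ be the linear span of $H$, and choose a lattice $H_0\subset H$ in $V$. Then $M$ descends to an ergodic invariant Radon measure $\bar M$ on $(\R^k/H_0)\times B^\N$.

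Suppose that $V$ has codimension $j\ge1$. Write $V=\ker p$ as above, and put $\sigma=p\pi$. The map $(z,\omega)\mapsto(pz,\omega)$ is proper on the quotient. It sends $\bar M$ to an ergodic invariant Radon measure for $\sigma$, carried by a graph. Let $(\nu_l')$ be the corresponding backward orbit and $\Omega'$ a window. Then $\nu_l'(\Omega')$ is the $\nu_l$-measure of a fundamental domain for $r^lH_0$ in $p^{-1}\Omega'$. A fixed bounded set contains $\gg r^{-(k-j)l}$ disjoint such domains. So $(\nu_l')$ has rate $\kappa(\pi)-2\eps_0+k-j$, which is at least $\kappa(\sigma)-2\eps_0$ by \eqref{kappa}. This contradicts (b).

Hence $V=\R^k$, and we may normalize $\bar M$ to be a probability measure. Suppose that $H\ne\R^k$, and take $\xi\ne0$ with $\xi\cdot H\subset\Z$. There is a compact set of $\bar M$-measure greater than $1-1/(2\#B)$ on which $\xi\cdot z\bmod1$ is a uniformly continuous function of $\omega$. Let $b,b'\in B$ and $l\ge1$. By invariance, $\bar M\{\omega_l=b\}=1/\#B$. Consider the element of $G_l$ which exchanges the values $b,b'$ of $\omega_l$ and fixes the other letters. It must send some point of our compact set with $\omega_l=b$ to a point of that set. The two points agree in $\omega_1,\dots,\omega_{l-1}$, and their $z$-coordinates differ by $r^{-l}\pi(b-b')$. Therefore $\dz{r^{-l}\xi\cdot\pi(b-b')}\to0$, contradicting (a). So $H=\R^k$. \qed

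\section{Stable slices}

\begin{theorem}\label{slices}
Let $1\le k<D$, and let $\tau:\R^n\to\R^{n-k}$ be a linear surjection. For almost every $\pi:\R^n\to\R^k$ there are an open ball $J\subset\pi K$ and $\beta>0$ with the following property. Given an open ball $J'\subset\R^k$ and $\eps>0$, every large $t$ admits a neighborhood $\mathcal U$ of $\pi$ such that, for all $\pi'\in\mathcal U$, all $z\in J$ and every affine hyperplane $P\subset\R^{n-k}$, at least $r^{-(D-k-\eps)t}$ words $w\in B^t$ satisfy
$$r^{-t}(z-\pi'x_w)\in J'\qquad\text{and}\qquad\dist(\tau K_w,P)\ge\beta.$$
\end{theorem}

\begin{proof}
Let $\pi$ satisfy Theorem \ref{liouville}, with $(\pi,\tau)$ invertible, and write $\kappa=\kappa(\pi)$.

\smallskip
{\it Step 1: equidistribution.} Let $\kappa-\eps_0\le\gamma<\kappa$. Call $t$ a {\sl record} for $z$ if $N_t(z)>0$ and $r^{\gamma s}N_s(z)\le r^{\gamma t}N_t(z)$ for $0\le s\le t$. Since $r^{\gamma T}N_T^*\to\infty$, there are arbitrarily large records. Moreover, $N_T$ attains its maximum on an open set, and $N_0,\dots,N_T$ are locally constant off finitely many spheres. So there are arbitrarily large $t$ which are records for all points of some open ball.

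Let $t_i\to\infty$ be records for points $z_i$. The measures
$$\nu_l^i=\LL^{t_i-l}\delta_{z_i}/N_{t_i}(z_i)\qquad(0\le l\le t_i)$$
satisfy $\nu_0^i(\Omega)=1$ and $\nu_l^i(\Omega)\le r^{\gamma l}$. As in \eqref{growth}, for each $l$ they are locally bounded as $i\to\infty$. Every subsequential limit is a backward orbit of rate $\gamma$, and so consists of multiples of Lebesgue measure. It follows that $\nu_l(\Omega)=r^{(D-k)l}$ for the limit, whence $\gamma\le D-k$. Since $\gamma$ may be arbitrarily close to $\kappa$, we get $\kappa=D-k$, so that in fact $\gamma<D-k$. We have also shown that
\begin{equation}\label{conv}
\frac{\LL^{t_i}\delta_{z_i}}{N_{t_i}(z_i)}\to\frac{\Leb}{\Leb(\Omega)},\qquad\text{and hence}\qquad\frac{N_{t_i+1}(z_i)}{N_{t_i}(z_i)}\to r^{-(D-k)}>r^{-\gamma}.
\end{equation}
Consequently there is $t_0$ such that, whenever $t\ge t_0$ is a record for $z$, so is $t+1$. Let $J$ be an open ball whose points have a common record $t\ge t_0$. All later times are then records for all $z\in J$. In particular $J\subset\pi K$. By \eqref{conv}, for every open ball $J'$, every $\eps>0$ and all large $t$,
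\begin{equation}\label{count}
\#\{w\in B^t:z^w\in J'\}\ge r^{-(D-k-\eps)t}\qquad\text{for all }z\in J.
\end{equation}

\smallskip
{\it Step 2: the slices are not flat.} Let $\zeta$ be a unit linear functional on $\R^{n-k}$, and put $I_w=\conv(\zeta\tau K_w)$. We claim that there are $z\in J$ and words $w,w'$ with
\begin{equation}\label{apart}
z^w,z^{w'}\in J,\qquad I_w\cap I_{w'}=\varnothing.
\end{equation}
Suppose not. For $z\in J$, the intervals $I_w$ with $z^w\in J$ intersect pairwise, and by \eqref{count} some of them are arbitrarily short. So they have a unique common point $G(z)$, and
\begin{equation}\label{funct}
G(z)=\zeta\tau x_w+r^{|w|}G(z^w)\qquad\text{whenever }z,z^w\in J.
\end{equation}
Apply \eqref{count} to the ball concentric with $J$ of half its radius. It shows that any two nearby points $z,z'\in J$ admit a word $w$ with $r^{|w|}\asymp|z-z'|$ and $z^w,(z')^w\in J$. Hence $G$ is locally Lipschitz.

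By Rademacher's theorem, $G$ has a derivative $\alpha$ at some $z\in J$. Take longer and longer words $w$ with $z^w\in J$. For $y,y'\in J$, \eqref{funct} gives
$$G(y)-G(y')=r^{-|w|}\big(G(\pi x_w+r^{|w|}y)-G(\pi x_w+r^{|w|}y')\big)\longrightarrow\alpha(y-y').$$
So $G$ is affine. Now apply \eqref{funct} to the words $wb$, $b\in B$, for one long $w$ as above. We find that $(\zeta\tau-\alpha\pi)x_{wb}$ does not depend on $b$. Since $B$ is affinely spanning, $\zeta\tau=\alpha\pi$. This contradicts the invertibility of $(\pi,\tau)$.

\smallskip
{\it Step 3: conclusion.} Condition \eqref{apart} is open in $(\zeta,z)$. By compactness of the unit sphere there are finitely many triples $(J_i,w_i,w_i')$, with $J_i$ an open ball, and a number $\beta_1>0$, with the following property. For each $\zeta$ there is $i$ such that $z^{w_i},z^{w_i'}\in J$ for all $z\in J_i$, and $\dist(I_{w_i},I_{w_i'})\ge2\beta_1$. By \eqref{count} there is $t_1$ such that, for every $z\in J$ and every $i$, some $u\in B^{t_1}$ has $z^u\in J_i$. Put $\beta=r^{t_1}\beta_1$.

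Given $z\in J$ and a hyperplane $P=\{\zeta=c\}$, choose $i$ and $u$ accordingly. One of the words $v=uw_i$, $v=uw_i'$ satisfies $\dist(\tau K_v,P)\ge\beta$. It has bounded length, and $z^v\in J$. Extend $v$ to length $t$ using \eqref{count}, with $\eps/2$ in place of $\eps$ and with $J'$ shrunk by half. This proves the assertion for $\pi'=\pi$ and the smaller ball. For fixed $t$, it follows for $J'$ and all $\pi'$ near $\pi$.
\end{proof}

\section{Proof of Theorem \ref{main2}}

Assume $D>2$, and let $0<\eps<D-2$. Apply Theorem \ref{slices} with $k=2$ and $J'=J$, and put $Q=\lceil r^{-(D-2-\eps)t}\rceil$. Take $\mathcal U$ open and so small that the maps $(\pi',\tau)$, $\pi'\in\mathcal U$, have uniformly bounded inverses.

Say that an affine subspace $A$ of codimension $2$ is {\sl stable at $w$} if $f_w^{-1}A=\{\pi'x=z\}$ for some $\pi'\in\mathcal U$ and $z\in J$. This is an open condition on $A$. It implies that $K_w$ lies within $O(r^{|w|})$ of $A$, and that $A$ is stable at $Q$ words $wv$, $v\in B^t$. By {\sl following $A$} we mean passing repeatedly to $Q$ such extensions.

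If $P\subset\R^n$ is a hyperplane not containing $A$, we can follow $A$ so that after finitely many steps all the cylinders miss $P$. Indeed, $\tau f_w^{-1}(A\cap P)$ is empty or a hyperplane, so at the first step we can arrange that $K_{wv}\cap A\cap P=\varnothing$. The compact set $K_{wv}\cap P$ is then at positive distance from $A$, while the later cylinders approach $A$.

Enumerate the rational hyperplanes as $P_1,P_2,\dots$, and fix an integer equation $q_L\cdot x=p_L$ for each rational hyperplane $L$. We build a tree of words in stages. A vertex $w$ at which stage $i$ begins carries a rational hyperplane $L_i\ne P_i$ and a subspace $A\subset L_i$ which is stable at $w$. At the root, take a rational $A$ stable at the empty word, and a rational hyperplane $L_1\ne P_1$ containing it. Stage $i$ consists of three operations.
\begin{enumerate}
\item Perturb $A$ inside $L_i$ to a rational subspace $A_i\not\subset P_i$ which is still stable at $w$.
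\item Choose a rational hyperplane $L_{i+1}\supset A_i$ with $L_{i+1}\ne P_{i+1}$ and $\Phi(q_{L_{i+1}})>\Phi(q_{L_i})+1$. This is possible because $\Phi$ is proper and the rational hyperplanes through $A_i$ have infinitely many directions.
\item Follow $A_i$, for at least one step, until all the cylinders miss $P_i$ and on all of them
$$|q_{L_i}\cdot x-p_{L_i}|\le\varphi\big(\Phi(q_{L_{i+1}})\big).$$
The last condition can be met because $A_i\subset L_i$.
\end{enumerate}
Each resulting vertex begins stage $i+1$ with the pair $A_i\subset L_{i+1}$.

Every vertex has $Q$ children, each longer by $t$ letters. So the limit set of the tree has dimension $\log Q/(t\log(1/r))\ge D-2-\eps$. A point $\xi$ of this set lies on no $P_i$, and is therefore totally irrational. Along its branch $\Phi(q_{L_i})\to\infty$, and for $\Phi(q_{L_i})\le T<\Phi(q_{L_{i+1}})$ we have
$$\psi_{\Phi,\xi}(T)\le\dz{q_{L_i}\cdot\xi}\le\varphi\big(\Phi(q_{L_{i+1}})\big)\le\varphi(T).$$
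Letting $\eps\to0$ completes the proof. \qed

\section{Proof of Theorem \ref{main1}}

We first describe the construction informally. An integer affine form stays useful while we follow its zero set for $s$ digits, and for about $s/n$ further digits, which are unrestricted. The first period contributes dimension $D-1$ and the second $D$. The weighted average is $D-\frac n{n+1}$; this is the same bookkeeping as in the templates of \cite{DFSU}. The difficulty is to have another form ready when the first one expires, with a zero set which again cuts $K$ in a stable slice.

\subsection{Lattices of affine forms}
Let $\mathcal A_d$ be the space of affine functions $\ell(x)=a_0+a\cdot x$ on $\R^d$, identified with $\R^{d+1}$. Let $X_d$ be the space of unimodular lattices in $\mathcal A_d$, and let $\lambda_1$ denote the length of a shortest nonzero vector. By Mahler's criterion, the sets $\{\lambda_1\ge c\}$, $c>0$, are compact. The linear maps
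$$(g_{y,\rho}\ell)(x)=\rho^{-d/(d+1)}\ell(y+\rho x)$$
have determinant $1$. Put $g_w=g_{x_w,r^{|w|}}$, so that $g_{wv}=g_vg_w$. We will prove

\begin{theorem}\label{lattice}
Suppose $D>1$, and let $\Lambda\in X_n$. Consider the set of $x\in K$ such that $\lambda_1(g_{x,\rho}\Lambda)\to0$ as $\rho\to0$, and such that no nonzero element of $\Lambda$ vanishes at $x$. This set has dimension at least $D-\frac n{n+1}$.
\end{theorem}

With $T=\rho^{-1/(n+1)}$ we have $|g_{x,\rho}\ell|\asymp\max(T^n|\ell(x)|,|a|/T)$. So for the lattice of integer forms this is Theorem \ref{main1}, as in Dani's correspondence \cite{Da}. The same formula shows that Theorem \ref{lattice} is unaffected by an affine change of coordinates, with $\Lambda$ transformed and rescaled accordingly. We may thus assume that $B$ contains $0$ and the standard basis $e_1,\dots,e_n$. In particular $x_w\in K_w$.

Passing to dual lattices in \cite[Theorem 1.1]{SW}, which asserts equidistribution of almost every random trajectory from every starting point, gives the following.

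\begin{known}[Simmons--Weiss]\label{D}
Let $d\ge1$ and $\Delta\in X_d$. The lattices $g_w\Delta$, where $w$ runs over the words in the alphabet $\{0,e_1,\dots,e_d\}\subset\R^d$, are dense in $X_d$.
\end{known}

Write $x=(x',x_n)$, and put
$$\tau x=x',\qquad\pi_\theta x=x_n-\theta\cdot x',\qquad m_{\theta,z}(x)=\pi_\theta x-z.$$
Suppose that $\ell=cm_{\theta,z}$, with $c>0$, is a primitive element of $\Lambda\in X_n$. Restrict the elements of $\Lambda$ to the hyperplane $\{\ell=0\}$, regard them as functions of $x'$, and multiply them by $c^{1/n}$. The result is a lattice $\Delta(\Lambda,\ell)\in X_{n-1}$. With $z^w$ computed using $\pi_\theta$, we have
\begin{equation}\label{evolve}
g_w\ell=cr^{|w|/(n+1)}m_{\theta,z^w},\qquad\Delta(g_w\Lambda,g_w\ell)=g_{\tau x_w,r^{|w|}}\Delta(\Lambda,\ell).
\end{equation}
For nonempty open sets $\Theta\subset\R^{n-1}$ and $J\subset\R$, and for $\eps>0$, let $\cS(\Theta,J,\eps)$ be the set of $\Lambda\in X_n$ having a primitive element $cm_{\theta,z}$ with $\theta\in\Theta$, $z\in J$ and $0<c<\eps$. This set is open and nonempty. Finally, call a word $w$ {\sl $\eps$-deep} for $\Lambda$ if $\lambda_1(g_u\Lambda)\le\eps$ for every prefix $u$ of $w$.

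\subsection{Changing the hyperplane}
The next lemma uses a linearization which goes back to Kaufman \cite{Kau}.

\begin{lemma}\label{weyl}
Let $m_0,\dots,m_n$ be a basis of $\mathcal A_n$, with $m_0$ nonconstant and nowhere zero on $\conv K$. Put $\Psi=(m_1/m_0,\dots,m_n/m_0)$, and fix a word $u$. As $T\to\infty$, the points $r^{-T}\Psi(x_w)$, where $w\in B^T$ begins with $u$, equidistribute modulo $\Z^n$. The convergence is uniform on compact sets of such bases.
\end{lemma}

\begin{proof}
Composing with $f_u$ and rescaling, we may assume that $u$ is empty. Let $\psi=m/m_0$ be a nontrivial integer combination of the coordinates of $\Psi$. Write $e(s)$ for the standard character of $\R/\Z$, and let $\chi(\eta)$ be the average of $e(\eta\cdot b)$ over $b\in B$. Split $w=vv'$ with $|v'|=\lfloor T/3\rfloor$. By Taylor's formula,
$$r^{-T}\psi(x_w)=r^{-T}\psi(x_v)+r^{-|v'|}\nabla\psi(x_v)\cdot x_{v'}+O(r^{T/3}).$$
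Average first over $v'$ and then over $v$. For each fixed $I$, the average of $e(r^{-T}\psi(x_w))$ has modulus at most
\begin{equation}\label{product}
\int\prod_{i=1}^I\big|\chi(r^{-i}\nabla\psi(x))\big|\,d\mu(x)+o(1),
\end{equation}
locally uniformly in the basis.

As $I\to\infty$ the integrand decreases. Its limit is $0$ unless the factors tend to $1$, in which case $\nabla\psi(x)$ lies in the countable set $\mathcal P$. The equation $\nabla\psi=\eta$ reads
$$m_0\nabla m-m\nabla m_0=m_0^2\eta.$$
If $\nabla m$ is not parallel to $\nabla m_0$, multiply by a vector orthogonal to $\nabla m_0$ but not to $\nabla m$; this leaves at most one value for $m_0(x)$. Otherwise $m=am_0+a'$ with $a'\ne0$, and at most one value is possible for $m_0(x)^2$. So each level set of $\nabla\psi$ is $\mu$-null, by (F2). Hence the integral in \eqref{product} tends to $0$ as $I\to\infty$, locally uniformly by Dini's theorem. Weyl's criterion finishes the proof.
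\end{proof}

\begin{lemma}\label{switch}
Let $\mathcal M$ be a compact set of forms $m_{\theta,z}$ with no zeros on $\conv K$. There is $C_1=C_1(\mathcal M)$ with the following property. Let $0<\eps<1$, let $\mathcal D\subset X_{n-1}$ be a compact set on which $\lambda_1\le\eps^2$, and let $\cS=\cS(\Theta,J,\eps')$. Then there are a compact set $\CC\subset\cS$ and constants $c_0,C_2>0$ such that the following holds.

If $\Lambda$ has a primitive element $\ell=cm_0$, with $m_0\in\mathcal M$, $0<c<c_0$ and $\Delta(\Lambda,\ell)\in\mathcal D$, then there is an integer $p$ with
$$\Big|p-\frac{n+1}n\,\frac{\log c}{\log r}\Big|\le C_2$$
for which at least $C_2^{-1}r^{-Dp}$ words $w\in B^p$ are $C_1\eps$-deep for $\Lambda$ and satisfy $g_w\Lambda\in\CC$.
\end{lemma}

\begin{proof}
Choose a basis $m_1,\dots,m_n$ of $\Delta(\Lambda,\ell)$, bounded in terms of $\mathcal D$, with $|m_1|\le\eps^2$. Regard these as forms on $\R^n$ which do not involve $x_n$. Then $\Lambda$ has a basis consisting of $\ell$ and forms $\ell_i=c^{-1/n}m_i+\alpha_i\ell$, where $\alpha_i\in\R$. Put $\Psi_i=m_i/m_0$.

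Let $T$ be the largest integer for which $s:=cr^{-nT/(n+1)}\le\eps$. Then $s\in[r\eps,\eps]$, and $T\to\infty$ as $c\to0$. For $w\in B^T$ and $x=x_w$, a direct computation gives
\begin{equation}\label{basis}
\begin{aligned}
(g_w\ell)(y)&=s\big(m_0(x)+r^T\nabla m_0\cdot y\big),\\
(g_w\ell_i)(y)&=s^{-1/n}m_0(x)\nabla\Psi_i(x)\cdot y+a_i(w)\,(g_w\ell)(y),\\
a_i(w)&=s^{-(n+1)/n}r^{-T}\Psi_i(x)+\alpha_i.
\end{aligned}
\end{equation}
The lattice generated by these forms depends on $a(w)$ only modulo $\Z^n$. Also $|g_u\ell|=O_{\mathcal M}(\eps)$ for every prefix $u$ of $w$.

The parameter $\mathbf p=(s,m_0,\dots,m_n)$ ranges over a compact set. For $a\in\R^n$, let $\Lambda(\mathbf p,a)$ be the lattice generated by
$$\ell_0^*=sm_0(0),\qquad\ell_i^*(y)=s^{-1/n}m_0(0)\nabla\Psi_i(0)\cdot y+a_i\ell_0^*\quad(1\le i\le n).$$
These forms have the same determinant as $m_0,\dots,m_n$, so the lattice is unimodular. We now choose $a$, for a fixed $\mathbf p$.

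Take $a_1=0$. Then $\ell_1^*$ is linear, and $|g_{0,\rho}\ell_1^*|\le|\ell_1^*|=O_{\mathcal M}(\eps)$ for all $\rho\le1$. We fix $C_1$ larger than the two implied constants encountered so far.

The gradients of $\ell_1^*,\dots,\ell_n^*$ form a basis of $\R^n$. So there is a primitive vector $q\in\Z^n$, with $(q_2,\dots,q_n)\ne0$, such that $\sum q_i\ell_i^*$ has linear part $c'\pi_\theta$ for some $c'>0$ and $\theta\in\Theta$. Choose $i_0\in\N$ with $c'r^{i_0/(n+1)}<\eps'$. Then choose $a_2,\dots,a_n$ so that $\sum q_i\ell_i^*=c'm_{\theta,z}$ with $z\in r^{i_0}J$. By \eqref{evolve}, the lattice $\Lambda'=\Lambda(\mathbf p,a)$ satisfies
$$g_{0,r^{i_0}}\Lambda'\in\cS,\qquad\lambda_1(g_{0,r^i}\Lambda')<C_1\eps\quad(0\le i\le i_0).$$
These conditions persist for all $\Lambda'$ in a compact neighborhood $\mathcal N$ of $\Lambda(\mathbf p,a)$.

By \eqref{basis}, we have $g_w\Lambda\in\mathcal N$ provided that the parameter of $\Lambda$ is close to $\mathbf p$, that $T$ is large, that $w$ begins with a sufficiently long fixed string of zeros, and that $a(w)$ is close to $a$ modulo $\Z^n$. By Lemma \ref{weyl}, the proportion of such words in $B^T$ is bounded below, uniformly in $\alpha_1,\dots,\alpha_n$. Append $i_0$ zeros to each of them, and put $p=T+i_0$.

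Finitely many of these neighborhoods of parameters cover the whole compact set. Let $\CC$ be the union of the corresponding sets $g_{0,r^{i_0}}\mathcal N$.
\end{proof}

\subsection{One cycle}
From now on $D>1$, and we put $D_0=D-\frac n{n+1}$.

\begin{proposition}\label{cycle}
There are a constant $C_3$, nonempty open sets $\cS_\eps\subset X_n$, and compact sets $\CC(\eps,\eps')\subset\cS_{\eps'}$, for $\eps,\eps'\in(0,1)$, with the following property. Given $\eps,\eps'$ and a compact set $\CC\subset\cS_\eps$, there is $p_0$ such that for each $\Lambda\in\CC$ there are an integer $1\le p\le p_0$ and at least $r^{-(D_0-2\eps)p}$ words $w\in B^p$ which are $C_3\eps$-deep for $\Lambda$ and satisfy $g_w\Lambda\in\CC(\eps,\eps')$.
\end{proposition}

It is essential that $\CC(\eps,\eps')$ does not depend on $\CC$.

\begin{proof}
{\it Choice of constants.} There is $l_1$ such that, whenever $|\theta|,|z|\le1$, some $u\in B^{l_1}$ satisfies $|m_{\theta,z^u}|\ge1$ on $\conv K$. Indeed, take the word given by (F2) for the hyperplane $\{m_{\theta,z}=0\}$, and append enough zeros. The forms $m_{\theta,z^u}$ so obtained lie in a compact set $\mathcal M$ as in Lemma \ref{switch}. Let $C_4$ bound the norms of the maps $g_{\tau x_u,r^{l_1}}$, $u\in B^{l_1}$. None of this depends on $\eps$.

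Let $B_0=\{0,e_1,\dots,e_{n-1}\}$. There is $l_2=l_2(\eps)$ such that every $\Delta\in X_{n-1}$ admits a word $u$ over $B_0$, with $|u|\le l_2$, for which
\begin{equation}\label{event}
\lambda_1(g_{\tau x_u,r^{|u|}}\Delta)<\eps^2/C_4.
\end{equation}
Outside a compact set the empty word works, and on that compact set we use Theorem \ref{D} and a finite covering. Since $\pi_0$ vanishes on $B_0$, there is $\eta\in(0,1)$ such that $|\theta|,|z|<\eta$ implies $|z^u|\le1$ for all these words.

The conclusion of Theorem \ref{slices} for $k=1$ is unchanged when $\pi$ is multiplied by a nonzero scalar. So it holds for $\pi_{\theta_0}$ with some $|\theta_0|<\eta$. Take the corresponding $J$ and $\beta$. Take $t$, and an open neighborhood $\Theta\subset\{|\theta|<\eta\}$ of $\theta_0$, which work for $\eps$ and for both $J'=J$ and $J'=(-\eta,\eta)$. Define $\cS_\eps=\cS(\Theta,J,\eps)$.

Let $\CC\subset\cS_\eps$ be compact. For $\Lambda\in\CC$ choose $\ell=cm_{\theta,z}$ as in the definition of $\cS_\eps$. This can be done continuously near each point of $\CC$. So we may assume that $c$ is bounded below and that $\Delta(\Lambda,\ell)$ stays in a compact set. Let $q$ be a large integer, depending on $\CC,\eps,\eps'$. We build the words in three phases.

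\smallskip
{\it Phase 1: following the hyperplane.} Apply Theorem \ref{slices} to $\pi_\theta$ successively $q$ times. Use $J'=J$ at each step except the last, and $J'=(-\eta,\eta)$ at the last. This gives at least $r^{-(D-1-\eps)qt}$ words of length $qt$. We choose the hyperplanes $P$ so as to keep the restricted lattice bounded, by the simplex argument familiar from badly approximable vectors (see \cite{KTV}).

Let $\Delta_i$ be the restricted lattice after $i$ blocks, and $\Delta_i^\vee$ its dual. On dual vectors $\mathbf v=(v_0,v)\in\R\times\R^{n-1}$, the map $g_{y,\rho}$ acts by
$$(v_0,v)\mapsto\big(\rho^{(n-1)/n}v_0,\ \rho^{-1/n}(v-v_0y)\big).$$
Since $\Delta_i^\vee$ is unimodular, its vectors of length less than $1$ span a proper subspace. So the points $v/v_0$ arising from those with $v_0\ne0$ lie in an affine hyperplane $P\subset\R^{n-1}$. We use this $P$ to select the next block $w$. For $y\in\tau K_w$ and each of these short vectors, $|v-v_0y|\ge\beta|v_0|$. Hence $|v-v_0y|\ge\beta'|\mathbf v|$, where $\beta'\in(0,1)$ depends only on $\beta$ and $K$. Thus, whatever blocks follow,
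\begin{equation}\label{expand}
\mathbf v\in\Delta_i^\vee,\ |\mathbf v|<1\quad\Longrightarrow\quad|\text{image of }\mathbf v\text{ in }\Delta_q^\vee|\ge\beta'r^{-(q-i)t/n}|\mathbf v|.
\end{equation}

Consider a nonzero vector of $\Delta_q^\vee$ of length less than $1$. Let $i$ be the first index at which its preimage in $\Delta_i^\vee$ has length less than $1$. For large $q$, \eqref{expand} excludes $i=0$. So the preimage in $\Delta_{i-1}^\vee$ has length at least $1$, and the one in $\Delta_i^\vee$ has length $\gg_t1$. By \eqref{expand}, $\lambda_1(\Delta_q^\vee)\gg_t\beta'$. Therefore $\Delta_q$ lies in a compact set which depends on $\eps$ but not on $\CC$ or $q$.

\smallskip
{\it Phase 2: leaving the hyperplane.} To each word from Phase 1 append one word over $B_0$ satisfying \eqref{event} for $\Delta_q$. The current value of $z$ is then at most $1$ in absolute value. Next append one word of length $l_1$ which brings $m_{\theta,z}$ into $\mathcal M$. The restricted lattice now lies in a compact set $\mathcal D\subset\{\lambda_1\le\eps^2\}$ which depends only on $\eps$.

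If $uv$ is the word built so far, then $z^u=\pi_\theta x_v+r^{|v|}z^{uv}$ is bounded in terms of $K$ and $\mathcal M$. So by \eqref{evolve} this word is $C_3\eps$-deep for $\Lambda$, for a constant $C_3\ge C_1(\mathcal M)$ independent of $\eps$.

\smallskip
{\it Phase 3: free digits.} Apply Lemma \ref{switch} to $\mathcal M$, $\mathcal D$ and $\cS_{\eps'}$, and let $\CC(\eps,\eps')$ be the compact set it provides. The coefficient of the current form is $cr^{(qt+O(1))/(n+1)}$, which is less than $c_0$ for large $q$. So each word obtained so far has $\gg r^{-Dqt/n}$ suitable extensions, by $qt/n+O(1)$ letters. The implied constants do not depend on $q$.

Altogether we have $\gg r^{-(D-1-\eps+D/n)qt}$ distinct words, of lengths $\frac{n+1}nqt+O(1)$, and
$$\frac n{n+1}\Big(D-1-\eps+\frac Dn\Big)\ge D_0-\eps.$$
It remains to keep the words of the most frequent length and to take $q$ large.
\end{proof}

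\subsection{Proof of Theorem \ref{lattice}}
Put $\eps_i=1/(i+1)$. By Theorem \ref{D} there is a word $w_0$ with $g_{w_0}\Lambda\in\cS_{\eps_1}$. Define compact sets $\CC_i\subset\cS_{\eps_i}$ by
$$\CC_1=\CC(\eps_1,\eps_1)\cup\{g_{w_0}\Lambda\},\qquad\CC_i=\CC(\eps_i,\eps_i)\cup\CC(\eps_{i-1},\eps_i)\quad(i\ge2).$$
Let $p_i$ be a bound given by Proposition \ref{cycle} for $\CC_i$ and $\eps=\eps_i$, valid for both $\eps'=\eps_i$ and $\eps'=\eps_{i+1}$.

We build a tree of words with root $w_0$, which has level $1$. A vertex $w$ of level $i$ will satisfy $g_w\Lambda\in\CC_i$. Its children are the words $wv$, where $v$ is given by Proposition \ref{cycle} for the lattice $g_w\Lambda$ and $\eps=\eps_i$. If
$$|w|\ge ip_{i+1}\qquad\text{and}\qquad|w|\cdot\min_{\CC_{i+1}}\lambda_1\ge1,$$
we use $\eps'=\eps_{i+1}$, and the children have level $i+1$. Otherwise we use $\eps'=\eps_i$, and they have level $i$.

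The level tends to infinity uniformly with the length of the vertex. The ratio of the lengths of a child and its parent tends uniformly to $1$. Divide the mass of each vertex equally among its children. This defines a probability measure on the limit set $E\subset K$ of the tree, which gives mass at most $r^{(D_0-o(1))|w|}$ to $K_w$, first for vertices $w$ and then for all words. The cylinders of length $t$ are $\gg r^t$ apart, so the mass distribution principle gives $\dim E\ge D_0$.

Let $x\in E$. If $x\in K_w$, then $g_{x,r^{|w|}}=g_{y,1}g_w$ for some $y\in K$, and so
$$\lambda_1(g_{x,\rho}\Lambda)\asymp\lambda_1(g_w\Lambda)\qquad(r^{|w|+1}\le\rho\le r^{|w|}).$$
The edges leaving vertices of level $i$ are $C_3\eps_i$-deep. Hence $\lambda_1(g_{x,\rho}\Lambda)\to0$.

Finally, at the vertices $w$ of level at least $2$ we have $\lambda_1(g_w\Lambda)\ge1/|w|$. If a nonzero $\ell\in\Lambda$ vanished at $x$, we would have $|g_{x,r^{|w|}}\ell|=O(r^{|w|/(n+1)})$, which is incompatible with this bound. This proves Theorem \ref{lattice}, and with it Theorem \ref{main1}. \qed

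\section{Generic translates}\label{optproof}

\begin{proof}[Proof of Proposition \ref{opt}]
The upper box dimension of a self-similar set equals its Hausdorff dimension \cite{Fa}. So $\dim(E\times K)\le\dim E+\dim K$ for every $E\subset\R^n$. The sets $E\cap(K+v)$ are projections of the fibers of the Lipschitz map
$$E\times K\to\R^n,\qquad(\xi,x)\mapsto\xi-x.$$
If $\dim E+\dim K<n$, the image is Lebesgue null and almost every fiber is empty. Otherwise, almost every fiber has dimension at most $\dim E+\dim K-n$, by \cite[Theorem 7.7]{Ma}. Part (i) now follows from Theorem \ref{B}.

For (ii) we need that the totally irrational $\xi$ with $\hat\omega^*(\xi)=\infty$ form a set of dimension at most $n-2$. This is known \cite{Ba}, and we recall the reason. Let $q_i$ be the successive best approximations to the linear form $\xi$, and put $T=|q_{i+1}|$. For every $\gamma>2$ and all large $i$,
$$0<\dz{q_{i+1}\cdot\xi}<\dz{q_i\cdot\xi}\le T^{-\gamma}.$$
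If $q_i$ and $q_{i+1}$ were proportional, these bounds would force the corresponding integer affine forms to be proportional, contradicting the middle inequality. Hence $\xi$ lies within $O(T^{1-\gamma})$ of the intersection of their zero sets. In a bounded region there are $O(T^{2n+2})$ such subspaces of codimension $2$. So the dimension is at most $n-2+(2n+2)/(\gamma-1)$, for every $\gamma>2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ANSS} J.~Aaronson, H.~Nakada, O.~Sarig and R.~Solomyak, \textit{Invariant measures and asymptotics for some skew products}, Israel J. Math. {\bf 128} (2002), 93--134.

\bibitem{Ba} R.\,C.~Baker, \textit{Singular $n$-tuples and Hausdorff dimension}, Math. Proc. Cambridge Philos. Soc. {\bf 81} (1977), 377--385.

\bibitem{BCC} Y.~Bugeaud, Y.~Cheung and N.~Chevallier, \textit{Hausdorff dimension and uniform exponents in dimension two}, Math. Proc. Cambridge Philos. Soc. {\bf 167} (2019), 249--284.

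\bibitem{Ca} J.\,W.\,S.~Cassels, \textit{An Introduction to Diophantine Approximation}, Cambridge University Press, 1957.

\bibitem{Ch} Y.~Cheung, \textit{Hausdorff dimension of the set of singular pairs}, Ann. of Math. {\bf 173} (2011), 127--167.

\bibitem{CC} Y.~Cheung and N.~Chevallier, \textit{Hausdorff dimension of singular vectors}, Duke Math. J. {\bf 165} (2016), 2273--2329.

\bibitem{Da} S.\,G.~Dani, \textit{Divergent trajectories of flows on homogeneous spaces and Diophantine approximation}, J. Reine Angew. Math. {\bf 359} (1985), 55--89.

\bibitem{DFSU} T.~Das, L.~Fishman, D.~Simmons and M.~Urba\'nski, \textit{A variational principle in the parametric geometry of numbers}, Adv. Math. {\bf 437} (2024), 109435.

\bibitem{Fa} K.\,J.~Falconer, \textit{Dimensions and measures of quasi self-similar sets}, Proc. Amer. Math. Soc. {\bf 106} (1989), 543--554.

\bibitem{GS} G.~Greschonig and K.~Schmidt, \textit{Ergodic decomposition of quasi-invariant probability measures}, Colloq. Math. {\bf 84/85} (2000), 495--514.

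\bibitem{Ho} M.~Hochman, \textit{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. {\bf 180} (2014), 773--822.

\bibitem{Ja} V.~Jarn\'{\i}k, \textit{Eine Bemerkung \"uber diophantische Approximationen}, Math. Z. {\bf 72} (1959), 187--191.

\bibitem{Kau} R.~Kaufman, \textit{On Bernoulli convolutions}, Contemp. Math. {\bf 26} (1984), 217--222.

\bibitem{Kha} O.~Khalil, \textit{Singular vectors on fractals and projections of self-similar measures}, Geom. Funct. Anal. {\bf 30} (2020), 482--535.

\bibitem{Khi} A.\,Ya.~Khintchine, \textit{\"Uber eine Klasse linearer diophantischer Approximationen}, Rend. Circ. Mat. Palermo {\bf 50} (1926), 170--195.

\bibitem{KP} T.~Kim and J.~Park, \textit{Weighted singular vectors in common-base self-similar sets}, preprint, {\tt arXiv:2608.15845} (2026).

\bibitem{KMW} D.~Kleinbock, N.~Moshchevitin and B.~Weiss, \textit{Singular vectors on manifolds and fractals}, Israel J. Math. {\bf 245} (2021), 589--613.

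\bibitem{KW} D.~Kleinbock and B.~Weiss, \textit{Friendly measures, homogeneous flows and singular vectors}, in: Algebraic and Topological Dynamics, Amer. Math. Soc., 2005, 281--292.

\bibitem{KTV} S.~Kristensen, R.~Thorn and S.~Velani, \textit{Diophantine approximation and badly approximable sets}, Adv. Math. {\bf 203} (2006), 132--169.

\bibitem{Ma} P.~Mattila, \textit{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{MY} C.\,G.~Moreira and J.-C.~Yoccoz, \textit{Stable intersections of regular Cantor sets with large Hausdorff dimensions}, Ann. of Math. {\bf 154} (2001), 45--96.

\bibitem{PSS} Y.~Peres, W.~Schlag and B.~Solomyak, \textit{Sixty years of Bernoulli convolutions}, in: Fractal Geometry and Stochastics II, Birkh\"auser, 2000, 39--65.

\bibitem{PS} Y.~Peres and P.~Shmerkin, \textit{Resonance between Cantor sets}, Ergodic Theory Dynam. Systems {\bf 29} (2009), 201--221.

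\bibitem{Sa} O.~Sarig, \textit{Invariant Radon measures for horocycle flows on Abelian covers}, Invent. Math. {\bf 157} (2004), 519--551.

\bibitem{Sch} J.~Schleischitz, \textit{Metric results on inhomogeneously singular vectors}, preprint, {\tt arXiv:2201.01527} (2022).

\bibitem{SW} D.~Simmons and B.~Weiss, \textit{Random walks on homogeneous spaces and Diophantine approximation on fractals}, Invent. Math. {\bf 216} (2019), 337--394.

\bibitem{Ta} Y.~Takahashi, \textit{On the interior of projections of planar self-similar sets}, preprint, {\tt arXiv:1807.11801} (2018).

\end{thebibliography}
\end{document}
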